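\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bF{{\mathbb F}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cP{{\mathcal P}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fn{{\mathfrak n}}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\GL{\operatorname{GL}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\mass{\operatorname{mass}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\val{\operatorname{val}}
\newcommand\vol{\operatorname{vol}}

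\title[Lattices over plane branches]
{Counting lattices over plane branches: saturation and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a plane branch over a finite field $\bF_q$. We consider the
$A$-lattices of rank $n$ that generate the standard lattice over the
normalization. We show that the number of those having a given
saturation over the Euclidean transform of $A$ depends only on a Jordan
type, and is computed by a character of the Hall algebra. This proves
Conjecture~S of Oblomkov. We also show that the total number of
lattices, as well as its refinement by Jordan type, is a polynomial in
$q-1$ with non-negative integer coefficients.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:introduction}

Let $k=\bF_q$, $O=k[[t]]$ and $K=k((t))$. A \emph{plane branch} is a
subring $A=k[[x,y]]$ of $O$ with fraction field $K$, where $x$ and $y$
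are non-zero elements of $tO$. To such a ring and a positive integer
$n$ one attaches the finite set
$$
E_A(n):=\{L\subset O^n \mid L \text{ is an $A$-submodule and }
OL=O^n\}.
$$
For $n=1$, this is the set of rational points of the local compactified
Jacobian of $A$. For higher $n$, it occurs in the study of Quot schemes
of singular curves and of colored knot invariants. Oblomkov has shown
that
\begin{equation}\label{eqn:pol}
\vert E_A(n)\vert=P_{A,n}(q),
\end{equation}
where $P_{A,n}(X)\in\bZ[X]$ depends only on $n$ and on the multiplicity
sequence of $A$ (see \cite[Thm.~1.2]{Ob26}). He also stated two
conjectures about these sets, called S and P. We shall prove the first,
and a weak form of the second.

Both rest on the following construction. Write $\val(x)=Da$ and
$\val(y)=Db$ with $a,b$ coprime, and choose integers $\alpha,\beta$
such that $\alpha a+\beta b=1$. Put
$$
\varpi:=x^{\alpha}y^{\beta},\qquad \theta:=y^ax^{-b}=c\,(1+\omega),
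$$
where $c\in k^\times$ and $\omega\in tO$. Then $\val(\varpi)=D$, and
\begin{equation}\label{eqn:xy}
x=\varpi^a\theta^{-\beta},\qquad y=\varpi^b\theta^{\alpha}.
\end{equation}
So the \emph{Euclidean transform} $T:=k[[\varpi,\omega]]$ contains $A$,
and we have the \emph{saturation map}
$$
\sigma:E_A(n)\longrightarrow E_T(n),\qquad L\longmapsto TL.
$$
Each $\Lambda\in E_T(n)$ is free of rank $Dn$ over $k[[\varpi]]$. We
denote by $\mu(\Lambda)$ the Jordan type of the nilpotent endomorphism
$\omega$ of $\Lambda/\varpi\Lambda$.

Our first result computes the fibers of $\sigma$. Let $V$ be a
finite-dimensional $k$-vector space with a unipotent automorphism $g$.
We say that a family $V_\bullet=(V_i)_{i\in\bZ}$ of subspaces of $V$ is
\emph{admissible} if $V_i=0$ for $i<0$, and
\begin{equation}\label{eqn:adm}
g^{-\beta}V_i\subset V_{i+a},\qquad g^{\alpha}V_i\subset V_{i+b}
\quad (i\in\bZ),\qquad \sum_{r\geq0}g^rV_0=V.
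\end{equation}
There are finitely many such families, and they satisfy $V_i=V$ for
large $i$ (Lemma \ref{lem:gen}). If $g-1$ has Jordan type $\mu$, we set
$$
\delta(V_\bullet):=\sum_{i\geq0}\sum_{s=1}^{a}\dim V_i\,
\big(\dim V_{i+s+b}-\dim V_{i+s}\big),\qquad
\Psi(\mu):=\sum_{V_\bullet}q^{\delta(V_\bullet)},
$$
the last sum being over all admissible families.

\begin{theorem}\label{thm:fib}
For any $\Lambda\in E_T(n)$, we have
$\vert\sigma^{-1}(\Lambda)\vert=\Psi(\mu(\Lambda))$. In particular,
this number depends only on $q$, $a$, $b$ and the Jordan type
$\mu(\Lambda)$.
\end{theorem}

Theorem \ref{thm:fib} is proved in Section \ref{sec:fib}, by lifting a
graded submodule one degree at a time. Such liftings are familiar from
the pavings of Piontkowski \cite{Pi07} and of Goresky, Kottwitz and
MacPherson \cite{GKM06}. In our setting, the leading terms of $x$ and
$y$ have a large centralizer, and liftings could a priori be
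obstructed. The main point is that the condition $TL=\Lambda$ kills
every obstruction (Lemma \ref{lem:exa}).

Next, we identify $\Psi$. Let $M_\mu$ be the finite $k[[z]]$-module of
type $\mu$, and $u_\mu$ the corresponding basis element of the Hall
algebra over $\bQ$. This is a polynomial algebra in the elements
$u_{(1^j)}$, $j\geq1$ (see \cite[Ch.~II, (2.3)]{Ma95}). So there is a
unique function $\Phi$ on partitions such that
\begin{equation}\label{eqn:hal}
u_\mu\longmapsto
q^{-ab\binom{\vert\mu\vert}{2}}\,\frac{\Phi(\mu)}{\vert\Aut M_\mu\vert}
\end{equation}
is an algebra homomorphism, and
$\Phi\big((1^j)\big)=\vert E_{k[[t^a,t^b]]}(j)\vert$ for all $j$. The
cabling formula of \cite[Thm.~1.3]{Ob26} asserts that
$$
\vert E_A(n)\vert=\sum_{\Lambda\in E_T(n)}\Phi(\mu(\Lambda)).
$$
Its proof compares orbital integrals, and does not separate the fibers
of $\sigma$. Conjecture~S in \cite[\S1.3]{Ob26}, which was tested there
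on examples over $\bF_2$ and $\bF_3$, predicts that the formula holds
term by term. This is our second result:

\begin{theorem}\label{thm:S}
We have $\Psi=\Phi$. Thus,
$\vert\sigma^{-1}(\Lambda)\vert=\Phi(\mu(\Lambda))$ for every plane
branch $A$, every $n$ and every $\Lambda\in E_T(n)$.
\end{theorem}

The proof is given in Section \ref{sec:S}. Like the computation of
$\Phi$ in \cite{Ob26}, it tests both sides on split operators. It does
not use the cabling formula, which is therefore obtained anew.

Conjecture~P asserts that $P_{A,n}(X)$ has non-negative coefficients.
This holds for $n=1$ by work of Kivinen and Tsai \cite{KT22}, for the
branches $k[[t^a,t^b]]$ by work of Huang, Jiang and Oblomkov, and for
some further families (see \cite[\S1.2]{Ob26} for these results). On
the other hand, Oblomkov observed that the counts refined by Jordan type
may have negative coefficients. We show that a shift of the variable
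yields positivity in all cases:

\begin{theorem}\label{thm:pos}
For any plane branch $A=k[[x,y]]$ and any $n$, the polynomial
$P_{A,n}(X+1)$ has non-negative coefficients.

More precisely, for any partition $\lambda$, the number of
$L\in E_A(n)$ such that $y$ has Jordan type $\lambda$ on $L/xL$ is a
polynomial in $q-1$ with non-negative integer coefficients. This
polynomial is unchanged when $k$ is replaced with a finite extension.
\end{theorem}

We do not prove Conjecture~P itself, of which the first assertion would
be a consequence.

Theorem \ref{thm:pos} is deduced in Section \ref{sec:pos} from a
statement about arbitrary chains of lattices (Proposition
\ref{prop:pos}). We use the reduction method of Deligne and Lusztig
\cite{DL76}, in the affine form due to He and Nie \cite{He14,HN14}. In
\cite{KT22,Ob26}, that method is applied to complete chains, and the
resulting formulas involve rational functions of $q$. We run it for
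partial chains instead, with the help of a refinement procedure that
goes back to B\'edard and Lusztig \cite{Be85,Lu04}. Then no denominator
occurs, and the non-trivial fibers in the reduction are homogeneous
under linear algebraic groups. Counting polynomials of such varieties
become positive after the shift $q\mapsto q+1$, by a theorem of Brion
and Peyre \cite[Thm.~1.4]{BP10}; ours will be computed explicitly.

\medskip

\noindent
{\bf Notation and conventions.} The characteristic of $k$ is arbitrary,
and dimensions are taken over $k$. A \emph{lattice} in a
finite-dimensional vector space over a field of Laurent series over $k$
is a compact open $k$-subspace. Since $A$ contains some $t^hO$, every
$L\in E_A(n)$ contains $t^hO^n$, and hence is a lattice. When $a=1$, we
always choose $(\alpha,\beta)=(1,0)$ in Section \ref{sec:pos}.

Let $Z$ be a finite product of groups $\GL_n(k((z)))$, let $Z_0$ be the
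product of the corresponding groups $\GL_n(k[[z]])$, and normalize the
(bi-invariant) Haar measure of $Z$ by $\vol(Z_0)=1$. For a $Z$-set $S$
with compact open stabilizers and an invariant function
$f:S\to[0,\infty]$, we put
$$
\mass(S,f):=\sum_{s\in Z\backslash S}\frac{f(s)}{\vol(Z_s)},
\qquad \mass(S):=\mass(S,1).
$$
If $\pi:S\to S'$ is an equivariant map of such sets, then the
$Z_{\pi(s)}$-orbit of $s$ has $\vol(Z_{\pi(s)})/\vol(Z_s)$ elements.
Therefore,
\begin{equation}\label{eqn:mas}
\mass(S,f)=\mass(S',\pi_*f),\quad\text{where}\quad
\pi_*f(s'):=\sum_{\pi(s)=s'}f(s).
\end{equation}
In particular, if $S'=Z/Z_0$, then $\mass(S,f)$ is the sum of $f$ over
the fiber at the base point.

\section{Proof of Theorem \ref{thm:fib}}
\label{sec:fib}

We work in a more general setting, which will be needed in Section
\ref{sec:S}. Let $R:=k[[\varpi]]$, let $\Lambda$ be a free $R$-module of
rank $N$, and put $V:=\Lambda/\varpi\Lambda$. Let $\theta$ be an
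$R$-linear automorphism of $\Lambda$ whose reduction $\bar\theta$ equals
$cg$, with $c\in k^\times$ and $g$ unipotent. Define commuting
endomorphisms $x,y$ of $\Lambda$ by (\ref{eqn:xy}). Denote by
$\cF(\Lambda)$ the set of lattices $L\subset\Lambda$ which are stable
under $x$ and $y$, and generate $\Lambda$ as an $R[\theta]$-module.

In the situation of Theorem \ref{thm:fib}, we have $T=R[\theta]$ and
$\cF(\Lambda)=\sigma^{-1}(\Lambda)$. So it suffices to prove:

\begin{proposition}\label{prop:fib}
If $g-1$ has Jordan type $\mu$, then
$\vert\cF(\Lambda)\vert=\Psi(\mu)$.
\end{proposition}

For a lattice $L\subset\Lambda$, let $V_i(L)\subset V$ be the image of
$\varpi^{-i}L\cap\Lambda$ if $i\geq0$, and zero if $i<0$. By Nakayama's
lemma, $L$ generates $\Lambda$ over $R[\theta]$ if and only if $V_0(L)$
generates $V$ over $k[g]$. Thus, the family $V_\bullet(L)$ is admissible
for any $L\in\cF(\Lambda)$.

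We now fix an admissible family $V_\bullet$. We shall show that there are
exactly $q^{\delta(V_\bullet)}$ lattices $L\subset\Lambda$, stable under
$x$ and $y$, such that $V_\bullet(L)=V_\bullet$. Put $i_0:=Nab$.

\begin{lemma}\label{lem:gen}
If $i\geq i_0$, then $V$ is spanned by the subspaces
$g^{-\beta s+\alpha s'}V_0$, where $s,s'\geq0$ and $sa+s'b=i$. In
particular, $V_i=V$.
\end{lemma}

\begin{proof}
Choose a solution $(s,s')$ with $0\leq s'<a$; then $s>(N-1)b$. The
solutions $(s-hb,s'+ha)$, where $0\leq h<N$, yield $N$ consecutive
exponents of $g$. We conclude by (\ref{eqn:adm}) and the
Cayley--Hamilton theorem.
\end{proof}

The graded space $\cV:=\bigoplus_{i\in\bZ}V\varpi^i$ carries commuting
automorphisms
$$
x_0:=\varpi^a\bar\theta^{-\beta},\qquad y_0:=\varpi^b\bar\theta^{\alpha}
$$
of degrees $a$ and $b$. They preserve $G:=\bigoplus_iV_i\varpi^i$, and
hence act on $Q:=\cV/G$. For $j\geq1$, let
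$$
C_j:=\bigoplus_{i\geq0}\Hom(V_i,V/V_{i+j})
$$
be the finite-dimensional space of linear maps $G\to Q$ of degree $j$.
Consider the complex
\begin{equation}\label{eqn:kos}
C_j\overset{\partial}{\longrightarrow}C_{j+a}\oplus C_{j+b}
\overset{\partial'}{\longrightarrow}C_{j+a+b}\longrightarrow0,
\end{equation}
where $\partial\varphi:=([x_0,\varphi],[y_0,\varphi])$ and
$\partial'(\xi,\eta):=[x_0,\eta]-[y_0,\xi]$.

\begin{lemma}\label{lem:exa}
The complex (\ref{eqn:kos}) is exact for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $C'_j$ be the space of endomorphisms $f$ of $\cV$, of degree $-j$,
such that $f(G)=0$ and $f(\cV)\subset G$. The pairing
$(\varphi,f)\mapsto\Tr_Q(\varphi f)$ identifies $C'_j$ with the dual of
$C_j$. Up to signs, the complex dual to (\ref{eqn:kos}) is
$$
0\longrightarrow C'_{j+a+b}\longrightarrow C'_{j+a}\oplus C'_{j+b}
\longrightarrow C'_j,
$$
with maps $h\mapsto([y_0,h],-[x_0,h])$ and
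$(f,f')\mapsto[x_0,f]+[y_0,f']$.

All elements of these spaces vanish in negative degrees. Also, since
$x_0$ is bijective, an endomorphism of $\cV$ is zero if it commutes with
$x_0$ and vanishes in all sufficiently negative degrees. This shows that
the first map is injective.

Next, assume that $[x_0,f]+[y_0,f']=0$, and put
$$
h:=\sum_{s\geq0}x_0^s\,f'\,x_0^{-s-1}.
$$
This sum is finite on each vector. The endomorphism $h$ has degree
$-j-a-b$, its image lies in $G$, and $[x_0,h]=-f'$. It follows that
$f-[y_0,h]$ commutes with $x_0$; hence $f=[y_0,h]$ by the above
observation.

It remains to check that $h(G)=0$. As $f$ and $f'$ vanish on $G$, the
restriction of $h$ to $G$ commutes with $x_0$ and $y_0$. It kills the
component $V_0$ of degree $0$, since $G$ is zero in negative degrees. So
it kills all the spaces $x_0^sy_0^{s'}V_0$ with $s,s'\geq0$. By Lemma
\ref{lem:gen}, these span $G$ in all degrees $\geq i_0$. Hence
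$x_0^{i_0}h(v)=h(x_0^{i_0}v)=0$ for any $v\in G$, and $h(v)=0$.
\end{proof}

We may now prove Proposition \ref{prop:fib}. Any lattice $L$ with
$V_\bullet(L)=V_\bullet$ contains $\varpi^{i_0}\Lambda$, by Lemma
\ref{lem:gen}. Choosing a basis of $\Lambda$, we identify
$\bar\Lambda:=\Lambda/\varpi^{i_0}\Lambda$ with
$\bigoplus_{0\leq i<i_0}V\varpi^i$. Then $x$ (resp.~$y$) acts on
$\bar\Lambda$ as the sum of $x_0$ (resp.~$y_0$) and of terms of higher
degree.

Let $\bar G$ be the image of $G$ in $\bar\Lambda$. Choose a graded
complement $\bar Q$, which we identify with the part of $Q$ of
non-negative degree. The lattices $L$ with $V_\bullet(L)=V_\bullet$
correspond bijectively to the sums
$$
\varphi=\sum_{j\geq1}\varphi_j,\qquad\varphi_j\in C_j,
$$
via $L/\varpi^{i_0}\Lambda=(1+\varphi)\bar G$. Here $\varphi$ is extended
by zero on $\bar Q$, so that $\varphi^2=0$. Put
$$
x^\varphi:=(1-\varphi)\,x\,(1+\varphi),\qquad
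y^\varphi:=(1-\varphi)\,y\,(1+\varphi),
$$
and denote by $\xi$, $\eta$ their blocks $\bar G\to\bar Q$. Then $L$ is
stable under $x$ and $y$ if and only if $\xi=\eta=0$. Since $x_0$ and
$y_0$ preserve $\bar G$, we may write $\xi=\sum_{j\geq1}\xi_j$ and
$\eta=\sum_{j\geq1}\eta_j$, where $\xi_j\in C_{j+a}$ and
$\eta_j\in C_{j+b}$. Moreover,
\begin{equation}\label{eqn:obs}
(\xi_j,\eta_j)=\partial\varphi_j+o_j,
\end{equation}
where $o_j$ depends only on $\varphi_1,\ldots,\varphi_{j-1}$.

Assume that $\varphi_1,\ldots,\varphi_{j-1}$ have been chosen so that
$\xi_i=\eta_i=0$ for all $i<j$. In the equality
$x^\varphi y^\varphi=y^\varphi x^\varphi$, take the component of degree
$a+b+j$ of the block $\bar G\to\bar Q$. This gives
$$
\xi_jy_0+x_0\eta_j=\eta_jx_0+y_0\xi_j,
$$
that is, $\partial'(\xi_j,\eta_j)=0$. Thus, $\partial'o_j=0$. By Lemma
\ref{lem:exa}, the elements $\varphi_j$ for which (\ref{eqn:obs})
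vanishes form a non-empty affine space, of dimension
$$
h_j-h_{j+a}-h_{j+b}+h_{j+a+b},\quad\text{where}\quad
h_j:=\dim C_j=\sum_{i\geq0}\dim V_i\,(N-\dim V_{i+j}).
$$
The sum of these dimensions over all $j\geq1$ equals
$\sum_{s=1}^a(h_s-h_{s+b})=\delta(V_\bullet)$. This completes the proof.

\begin{remarks}
(i) The colength of $L$ in $\Lambda$ is $\sum_{i\geq0}(N-\dim V_i(L))$.
So the number of lattices of any given colength in
$\sigma^{-1}(\Lambda)$ also depends only on $q$, $a$, $b$ and
$\mu(\Lambda)$.

\medskip

\noindent
(ii) For example, let $q$ be odd and $A=k[[t^4,t^6+t^7]]$. Then
$(a,b)=(2,3)$ and $T=O$. For $n=1$, the only saturation is
$\Lambda=O$, and $\mu(\Lambda)=(2)$. The admissible families with
$V_0=V$ contribute $q^4+q^3+q^2+1$ to $\Psi$. Each of the $q$ lines
$V_0$ that are not fixed by $g$ contributes
$q^7+3q^6+4q^5+4q^4+3q^3+2q^2+q+1$. Hence
$$
\vert E_A(1)\vert=q^8+3q^7+4q^6+4q^5+4q^4+3q^3+2q^2+q+1.
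$$
The value at $q=1$ is the Euler number $23$ found in \cite{Pi07}.
\end{remarks}

\section{Proof of Theorem \ref{thm:S}}
\label{sec:S}

Taking $\varpi=t$ and $\theta=1$ in Proposition \ref{prop:fib}, we see
that $\Psi$ and $\Phi$ agree on the partitions $(1^j)$. Let $\chi$ be
the linear form on the Hall algebra defined by (\ref{eqn:hal}), with
$\Psi$ in place of $\Phi$. It suffices to show that
\begin{equation}\label{eqn:mul}
\chi\big(u_{(1^{n_1})}\cdots u_{(1^{n_s})}\big)
=\prod_{j=1}^s\chi\big(u_{(1^{n_j})}\big)
\end{equation}
for all positive integers $n_1,\ldots,n_s$, since these products span
the Hall algebra.

Put $N:=\sum_jn_j$. Let $P\subset\GL_N(k)$ be the group of block upper
triangular matrices with diagonal blocks of sizes $n_j$, and let $\fn$
be the space of strictly block upper triangular matrices. View $\Psi$
as a function on nilpotent matrices, via their Jordan type, and denote
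by $\langle\Psi\rangle$ its average over $\fn$.

The coefficient of $u_\mu$ in the product in (\ref{eqn:mul}) is the
number of filtrations of $M_\mu$ with semisimple quotients of dimensions
$n_1,\ldots,n_s$. Count in two ways the pairs consisting of a flag of
that type in $k^N$ and of a matrix sending each step into the preceding
one. This shows that the left-hand side of (\ref{eqn:mul}) equals
$$
\frac{q^{-ab\binom N2}}{\vert P\vert}\sum_{\nu\in\fn}\Psi(\nu)
=\frac{q^{-ab\binom N2}\,\langle\Psi\rangle}
{\prod_j\vert\GL_{n_j}(k)\vert}.
$$
So we are reduced to proving that
\begin{equation}\label{eqn:ave}
\langle\Psi\rangle=q^{ab\sum_{i<j}n_in_j}\,
\prod_{j=1}^s\Psi\big((1^{n_j})\big).
\end{equation}

We shall use a standard form of parabolic descent. For a lattice $L$ in
a direct sum $W_1\oplus\cdots\oplus W_s$, we denote by $\gr_jL$ the
image of $L\cap(W_1\oplus\cdots\oplus W_j)$ in $W_j$.

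\begin{lemma}\label{lem:des}
Let $W_1,\ldots,W_s$ be finite-dimensional vector spaces over $k((z))$,
with endomorphisms $\gamma_j$ whose characteristic polynomials $f_j$ are
pairwise coprime. Let $L_j\subset W_j$ be a $\gamma_j$-stable
$k[[z]]$-lattice, and put $\gamma:=\bigoplus_j\gamma_j$. Then the number
of $\gamma$-stable $k[[z]]$-lattices $L$ such that $\gr_jL=L_j$ for all
$j$ is
$$
\prod_{i<j}q^{\val\Res(f_i,f_j)}.
$$
Moreover, the conjugacy class of $\gamma$ on $L/zL$ has the same
distribution as that of $\bar\gamma+\nu$. Here $\bar\gamma$ denotes the
reduction of $\gamma$ on $\bigoplus_jL_j/zL_j$, and $\nu$ is a uniformly
distributed, strictly block upper triangular endomorphism of that
space.
\end{lemma}

\begin{proof}
Let $U$ be the group of block upper unitriangular automorphisms of
$\bigoplus_jW_j$, let $\mathfrak u$ be its Lie algebra, and let $U_0$,
$\mathfrak u_0$ be the subsets preserving $L^0:=\bigoplus_jL_j$. We give
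both subsets volume $1$; the Haar measure of $U$ is then the product
measure on its blocks. The lattices with graded pieces $L_j$ are the
$uL^0$, where $u\in U/U_0$. Such a lattice is $\gamma$-stable if and
only if
$$
\kappa(u):=u^{-1}\gamma u-\gamma\in\mathfrak u_0,
$$
and then $\gamma$ acts on $uL^0/zuL^0$ like the reduction of
$\gamma+\kappa(u)$.

The block $(i,j)$ of $\kappa(u)$ is the sum of
$\gamma_iu_{ij}-u_{ij}\gamma_j$ and of a polynomial in the blocks of $u$
that are closer to the diagonal. The linear map
$u_{ij}\mapsto\gamma_iu_{ij}-u_{ij}\gamma_j$ has determinant
$\pm\Res(f_i,f_j)$. Hence $\kappa:U\to\mathfrak u$ is a bijection which
multiplies volumes by $\prod_{i<j}q^{-\val\Res(f_i,f_j)}$. Both
assertions follow.
\end{proof}

Let $R=k[[\varpi]]$ and $F:=k((\varpi))$. Choose distinct elements
$\omega_1,\ldots,\omega_s$ of $\varpi R$, and put
$$
\theta_j:=1+\omega_j,\quad x_j:=\varpi^a\theta_j^{-\beta},\quad
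y_j:=\varpi^b\theta_j^{\alpha},\quad v_{ij}:=\val(\omega_i-\omega_j).
$$
View $F$ as an extension of degree $a$ of $k((z))$ via $z\mapsto x_j$,
and let $p_j$ be the characteristic polynomial of $y_j$ for that
extension.

\begin{lemma}\label{lem:res}
We have $\val\Res(p_i,p_j)=ab+v_{ij}$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
Up to sign, the resultant is the determinant of
$y_i\otimes1-1\otimes y_j$ acting on the free $k[[z]]$-module
$$
R\otimes_{k[[z]]}R=k[[u,v]]/\big(x_i(u)-x_j(v)\big).
$$
So its valuation is the intersection multiplicity of the curves
$x_i(u)=x_j(v)$ and $y_i(u)=y_j(v)$ at the origin. Their equations have
initial forms $u^a-v^a$ and $u^b-v^b$. By Noether's formula (see
\cite[\S12.4]{Fu98}), the multiplicity is the sum of $ab$ and of the
intersection multiplicities of the strict transforms under the blow-up
of the origin.

These transforms lie in the chart $v=uw$, and avoid $w=0$. Their
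equations are
$$
w^a\rho^{\beta}=1,\qquad w^b\rho^{-\alpha}=1,\qquad\text{where}\quad
\rho:=\theta_i(u)/\theta_j(uw).
$$
As $\alpha a+\beta b=1$, they generate the same ideal as $w-1$ and
$\rho-1$. This ideal has colength $v_{ij}$.
\end{proof}

We now prove (\ref{eqn:ave}). Let $W_j:=F^{n_j}$ and
$W:=\bigoplus_jW_j$. Let $\omega$, $\theta$, $x$, $y$ act on $W_j$ by
the scalars $\omega_j$, $\theta_j$, $x_j$, $y_j$. These operators
commute with $Z:=\prod_j\GL_{n_j}(F)$. Denote by $\cX$ the set of
lattices in $W$ which are stable under $x$ and $y$, and by $\cY$ the set
of $\theta$-stable $R$-lattices.

The equivariant map $\cX\to\cY$, $L\mapsto R[\theta]L$, has fiber
$\cF(\Lambda)$ at $\Lambda$. So Proposition \ref{prop:fib} and
(\ref{eqn:mas}) yield
\begin{equation}\label{eqn:two}
\mass(\cX)=\mass(\cY,\Psi\circ\mu),
\end{equation}
where $\mu(\Lambda)$ is the Jordan type of $\omega$ on
$\Lambda/\varpi\Lambda$. We compute both sides by means of the
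equivariant maps to $Z/Z_0$ given by $L\mapsto(R\gr_jL)_j$.

The right-hand side is the sum of $\Psi(\mu(\Lambda))$ over those
$\Lambda\in\cY$ with $\gr_j\Lambda=R^{n_j}$ for all $j$. By Lemma
\ref{lem:des} for $z=\varpi$ and $\gamma=\omega$, it equals
$$
q^{\sum_{i<j}n_in_jv_{ij}}\,\langle\Psi\rangle.
$$
The left-hand side is the number of $L\in\cX$ with $R\gr_jL=R^{n_j}$ for
all $j$. This condition means that $\gr_jL$ lies in the set
$\cF(R^{n_j})$ defined by the scalar $\theta_j$. That set has
$\Psi((1^{n_j}))$ elements, by Proposition \ref{prop:fib}. Now apply
Lemma \ref{lem:des} with $z$ acting as $x$, and $\gamma=y$; then
$f_j=p_j^{n_j}$. In view of Lemma \ref{lem:res}, we obtain
$$
\mass(\cX)=q^{\sum_{i<j}n_in_j(ab+v_{ij})}\,
\prod_j\Psi\big((1^{n_j})\big).
$$
Thus, (\ref{eqn:two}) is equivalent to (\ref{eqn:ave}), and Theorem
\ref{thm:S} is proved.

\section{Proof of Theorem \ref{thm:pos}}
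\label{sec:pos}

Let $\cP\subset\bZ[X]$ be the set of polynomials in $X-1$ with
non-negative coefficients. It is stable under sums and products, and
contains all $X^j$ and $X^j-1$.

We call the pair $(x,y)$ a \emph{frame} of $A$. If $D>1$, then
$\omega\neq0$, as $T$ has fraction field $K$; so $(\varpi,\omega)$ is a
frame of $T$. We iterate this construction, with some fixed choice of
$(\alpha,\beta)$ for each pair $(a,b)$, and stop when $D=1$. This
happens after finitely many steps. Otherwise, $\val(x)$ would become
constant and $>1$; from then on we would have $a=1$ and $\varpi=x$ at
each step, which forces $y\in k[[x]]$, a contradiction. The resulting
sequence of pairs of valuations will be called the \emph{type} of
$(x,y)$. It is preserved by finite extensions of $k$.

An \emph{$x$-chain} of period $m$ is a strictly decreasing sequence
$L=(L_i)_{i\in\bZ}$ of lattices in $K^n$ such that $L_{i+m}=xL_i$. Two
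$x$-chains $L,L'$, of periods $m,m'$, lie in a common apartment of the
building of the general linear group over $k((x))$ (see
\cite[Ch.~19]{Ga97}). In other words, there are finite-dimensional
subspaces $E_{ij}$ such that $xE_{ij}=E_{i+m,j+m'}$ and
\begin{equation}\label{eqn:apa}
L_i=\prod_{i'\geq i,\ j\in\bZ}E_{i'j},\qquad
L'_j=\prod_{i\in\bZ,\ j'\geq j}E_{ij'}.
\end{equation}
The matrix $(\dim E_{ij})$ is the \emph{position} of $(L,L')$. Its $i$th
row lists the graded dimensions of the filtration induced by $L'$ on
$L_i/L_{i+1}$, and similarly for the columns. Deleting a term from $L$
(resp.~$L'$) amounts to adding two adjacent rows (resp.~columns). Also,
the position determines all inclusions between sums and intersections of
the $L_i$ and $L'_j$.

Consider a matrix $\Gamma=(\gamma_{ij})_{i,j\in\bZ}$ of non-negative
integers, together with a period $m$ such that
$\gamma_{i+m,j+m}=\gamma_{ij}$. We always assume that its $i$th row and
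$i$th column have the same sum $d_i>0$, and that
$d_1+\cdots+d_m=n\val(x)$. In particular, $m\leq n\val(x)$. Denote by
$$
I(\Gamma)=I_{x,y}(\Gamma)
$$
the mass, for $Z=\GL_n(K)$, of the set of $x$-chains $L$ of period $m$
such that $(L,yL)$ has position $\Gamma$. By (\ref{eqn:mas}), this is
the number of such chains with $OL_0=O^n$.

\begin{proposition}\label{prop:pos}
Given a type, an integer $n$ and a matrix $\Gamma$, there is a
polynomial $P\in\cP$ such that $I_{x,y}(\Gamma)=P(q)$ for all frames of
that type, over all finite fields $\bF_q$.
\end{proposition}

Let us first deduce Theorem \ref{thm:pos}. If $I(\Gamma)\neq0$, then
computing the index of $yL_0$ in $L_0$ gives
\begin{equation}\label{eqn:ind}
\sum_{i\geq0>j}\gamma_{ij}-\sum_{j\geq0>i}\gamma_{ij}=n\val(y).
\end{equation}
Only finitely many $\Gamma$ satisfy both (\ref{eqn:ind}) and
\begin{equation}\label{eqn:hes}
\gamma_{ij}=0\quad\text{whenever}\quad i<j-1.
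\end{equation}
Indeed, the second sum in (\ref{eqn:ind}) is then at most $n\val(x)$,
while a non-zero entry with $i-j\geq hm$ contributes at least $h$ to the
first sum, by periodicity.

Now let $L\in E_A(n)$ be such that $y$ has Jordan type $\lambda$ on
$L/xL$, and put $m:=\lambda_1$. The preimages $L_i$ of the kernels of
$y^{m-i}$ on $L/xL$, where $0\leq i\leq m$, define an $x$-chain of
period $m$. The chains so obtained are exactly those with $OL_0=O^n$
and
$$
\dim L_i/L_{i+1}=\lambda'_{m-i},\qquad yL_i=yL_0\cap L_{i+1}
\qquad(0\leq i<m),
$$
where $\lambda'$ denotes the conjugate partition. The last two
conditions depend only on the position of $(L,yL)$, and imply
(\ref{eqn:hes}). So the number of these lattices is a finite sum of
terms $I(\Gamma)$, which yields the second assertion of Theorem
\ref{thm:pos}. Summing over $\lambda$, we obtain a polynomial in $\cP$
that agrees with $P_{A,n}$ at all powers of $q$. This yields the first
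assertion.

We now prove Proposition \ref{prop:pos}, in five steps.

\medskip

\noindent
\emph{Step 1.}
We say that $\Gamma$ is \emph{monomial} if each row has a unique
non-zero entry. By periodicity, the same then holds for each column. So
$\gamma_{\pi(j),j}=d_j$, where $\pi$ is a permutation of $\bZ$ such that
$\pi(j+m)=\pi(j)+m$ and $d\circ\pi=d$. We write $\Gamma=(\pi,d)$.

We claim that \emph{if $\Gamma$ is not monomial, then
$I(\Gamma)=\sum I(\Gamma')$, where the sum is over a finite set of
matrices of larger period that depends only on $\Gamma$.}

Indeed, let $(L,yL)$ have position $\Gamma$. Insert in $L$ all the
lattices $L_{i+1}+(L_i\cap yL_j)$, and remove repetitions. This gives a
chain $L'$, normalized by $L'_0=L_0$. Its graded pieces are indexed by
the pairs $(i,j)$ with $\gamma_{ij}\neq0$, in lexicographic order, and
have dimensions $\gamma_{ij}$. In particular, its period exceeds $m$.

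Conversely, let $L'$ be a chain with these graded dimensions, and $L$
the corresponding subchain. Then $(L,yL)$ has position $\Gamma$ and
refinement $L'$ if and only if, in the position of $(L',yL)$, the row
$(i,j)$ is concentrated in column $j$ for all $(i,j)$. This condition
only involves the position $\Gamma'$ of $(L',yL')$, and it is satisfied
by finitely many $\Gamma'$. The claim follows.

\medskip

\noindent
\emph{Step 2.}
The \emph{length} $\ell(\pi)$ is the number of pairs $i<j$ with
$0\leq i<m$ and $\pi(i)>\pi(j)$. For $m\geq2$, let $s=s_i$ be the
permutation that exchanges $i+hm$ and $i+1+hm$ for all $h$. We say that
$s$ is a \emph{descent} of $\pi$ if $\pi^{-1}(i)>\pi^{-1}(i+1)$, and we
then call the passage from $\pi$ to $s\pi s$ a \emph{move}. In this
case, $\pi':=s\pi$ has length $\ell(\pi)-1$. The move preserves the
length if $\pi'(i)<\pi'(i+1)$, and lowers it by $2$ otherwise.

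\begin{lemma}\label{lem:mov}
Let $s$ be a descent of $\pi$.

\noindent
{\rm (i)} If $\ell(s\pi s)=\ell(\pi)$, then
$I(\pi,d)=I(s\pi s,d\circ s)$.

\noindent
{\rm (ii)} Otherwise, $I(\pi,d)=\sum_\Gamma P_\Gamma(q)\,I(\Gamma)$ with
$P_\Gamma\in\cP$. The sum is finite, and each $\Gamma$ has period $m$
and is either non-monomial, or monomial of length $<\ell(\pi)$. These
data depend only on $(\pi,d)$ and $s$.
\end{lemma}

\begin{proof}
Let $(L,yL)$ have position $(\pi,d)$, and put $W:=L_i/L_{i+2}$ and
$U:=L_{i+1}/L_{i+2}$. The filtration induced by $yL$ on $W$ has a unique
term $U'$ other than $0$ and $W$. Since $s$ is a descent, we have
$U\oplus U'=W$. Let $L'$ be the chain obtained from $L$ by replacing $U$
with $U'$, periodically. The position $B$ of $(L',yL)$ has entries $d_j$
at the places $(\pi'(j),j)$, and zeros elsewhere.

Conversely, suppose that two chains $L,L'$ differ only by such a
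replacement, that $U\oplus U'=W$, and that $(L',yL)$ has position $B$.
Then $U'$ is the middle term of the filtration induced by $yL$ on $W$.
Hence $(L,yL)$ has position $(\pi,d)$, and $L'$ arises from $L$ as
above.

We now fix a chain $L'$ with graded dimensions $d\circ s$, and count the
possible subspaces $U$. Let $\Gamma$ be the position of $(L',yL')$.
There is no solution unless $\Gamma$ and $B$ yield the same matrix when
columns $i$ and $i+1$ are added (periodically); so we assume this. Then
the filtration induced by $L'$ on $yW$ has a unique term $S$ other than
$0$ and $yW$. It corresponds to the larger of the rows $\pi'(i)$ and
$\pi'(i+1)$.

In case (i), the pair $(L',yL)$ has position $B$ if and only if $yU=S$.
So there is a unique solution if $S\oplus yU'=yW$, and none otherwise.
The former condition means that $\Gamma=(\pi's,d\circ s)$. We conclude
by (\ref{eqn:mas}).

In case (ii), the pair $(L',yL)$ has position $B$ if and only if
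$yU\oplus S=yW$. So we must count the common complements of two
subspaces $S$ and $S':=yU'$, of dimension $d_i$, in a space of dimension
$d_i+d_{i+1}$. Put $r:=\dim S/(S\cap S')$; this is an entry of $\Gamma$.
The complements of $S$ form an affine space under $\Hom(yW/S,S)$. It
maps onto an affine space under
$$
\Hom\big((S+S')/S,\ S/(S\cap S')\big),
$$
with origin given by $S'$, and the complements of $S'$ are those with
invertible image. Hence their number is
$$
q^{d_id_{i+1}-r^2}\,\vert\GL_r(\bF_q)\vert
=q^{d_id_{i+1}-\binom{r+1}2}\prod_{j=1}^r(q^j-1),
$$
the value of a polynomial in $\cP$. Finally, if $\Gamma$ is monomial,
then its permutation is $\pi'$ or $\pi's$, and both are shorter than
$\pi$. We conclude by (\ref{eqn:mas}) again.
\end{proof}

\noindent
\emph{Step 3.}
Choose $r\geq1$ such that $\pi^r$ is the identity modulo $m$, and define
the \emph{slope} of $i\in\bZ$ by
$$
\nu_i:=\frac{\pi^r(i)-i}{rm}.
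$$
This function is $m$-periodic and $\pi$-invariant. The next lemma is
proved by a variant of the gradient flow of \cite{HN14}.

\begin{lemma}\label{lem:flo}
After finitely many moves, there exists a non-decreasing function
$p:\bZ\to\bR$ such that, for all $i$ and $j$,
$$
p(i+m)=p(i)+1,\qquad p(\pi(i))=p(i)+\nu_i,\qquad
p(i)=p(j)\Rightarrow\nu_i=\nu_j.
$$
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the real affine space of functions $p$ such that
$p(i+m)=p(i)+1$. Its \emph{walls} are the hyperplanes $p(i)=p(j)$, where
$i\not\equiv j$ modulo $m$; they form a locally finite family. Consider
the flow on $\mathcal A$ defined by
$$
\frac{dp}{d\tau}=p\circ\pi^{-1}-p.
$$
The trajectories that meet an intersection of two walls fill a set of
measure zero. So we may choose a trajectory $p_\tau$ that meets none,
and such that $p_0$ is strictly increasing.

This trajectory crosses walls transversally. Indeed, if
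$p_\tau(i)-p_\tau(j)$ and its derivative vanish at some time, then
$p_\tau$ lies on the walls of $(i,j)$ and of
$(\pi^{-1}(i),\pi^{-1}(j))$. So these walls coincide, and this wall is
invariant under the flow. This is impossible, as it does not contain
$p_0$.

Between two crossings, $p_\tau\circ w$ is increasing for a periodic
permutation $w$, starting with the identity. When the wall of
$(w(i),w(i+1))$ is crossed, $w$ is replaced with $ws_i$. At that time,
$p_\tau(w(i+1))-p_\tau(w(i))$ has negative derivative, that is,
$$
p_\tau\big(\pi^{-1}w(i+1)\big)<p_\tau\big(\pi^{-1}w(i)\big).
$$
This means that $s_i$ is a descent of $w^{-1}\pi w$. Thus,
$w^{-1}\pi w$ always arises from $\pi$ by finitely many moves.

The function
$p^*(i):=\frac1r\sum_{j=0}^{r-1}\big(\pi^j(i)/m-j\nu_i\big)$ lies in
$\mathcal A$, and satisfies $p^*\circ\pi=p^*+\nu$. Hence
$p_\tau=p^*-\tau\nu+f_\tau$, where $f_\tau$ is $m$-periodic and
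satisfies the same differential equation. As $\pi$ acts with finite
order on periodic functions, $f_\tau$ tends to a $\pi$-invariant
function when $\tau\to\infty$. Adding this limit to $p^*$, we may assume
that $f_\tau\to0$.

Choose $\tau_0$ such that the values of $p^*-\tau_0\nu$ at $i$ and $j$
are distinct modulo $\bZ$ whenever $\nu_i\neq\nu_j$. For
$\tau\in\tau_0+rm\bZ$, the function $\bar p:=p^*-\tau\nu$ is congruent
to $p^*-\tau_0\nu$ modulo $\bZ$. So its distinct values differ by at
least some $\varepsilon>0$, independent of $\tau$. Take $\tau$ large,
and $\tau'$ close to $\tau$ with $p_{\tau'}$ on no wall, so that
$\vert p_{\tau'}-\bar p\vert<\varepsilon/2$. If $w$ is the permutation
at time $\tau'$, then $\bar p\circ w$ is non-decreasing. It has the
required properties for $w^{-1}\pi w$.
\end{proof}

We claim that \emph{if $p$ is as in Lemma \ref{lem:flo} and
$I(\pi,d)\neq0$, then all slopes equal $b/a$.}

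Indeed, let $(L,yL)$ have position $(\pi,d)$. By (\ref{eqn:apa}), there
are subspaces $E_j$ such that $L_i=\prod_{j\geq i}E_j$ and
$yL_i=\prod_{j\geq i}E_{\pi(j)}$. For $z\in\bR$, the lattices
$$
L^{\geq z}:=\prod_{p(j)\geq z}E_j,\qquad L^{>z}:=\prod_{p(j)>z}E_j
$$
are terms of $L$. Let $\nu$ now denote the smallest slope. Then $y$ maps
$L^{\geq z}$ to $L^{\geq z+\nu}$, and $L^{>z}$ to $L^{>z+\nu}$.

Take $z=p(i)$, where $\nu_i=\nu$. All indices in $p^{-1}(z+\nu)$ have
slope $\nu$, and hence lie in $\pi(p^{-1}(z))$. So $y$ induces a
surjection
$$
L^{\geq z}/L^{>z}\longrightarrow L^{\geq z+\nu}/L^{>z+\nu},
$$
and the same holds at $z+\nu$, $z+2\nu$, and so on. Choose $e\geq1$ such
that $e\nu\in\bZ$. The scalar $y^ex^{-e\nu}$ then preserves the lattice
$L^{\geq z}$, and acts surjectively on its non-zero finite quotient
$L^{\geq z}/L^{>z}$. So this scalar is a unit of $O$, which gives
$\nu=b/a$. The same argument for $y^{-1}$ and $\pi^{-1}$ shows that the
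largest slope equals $b/a$ as well. This proves the claim.

\medskip

\noindent
\emph{Step 4.}
We say that $\pi$ is \emph{standard} if $m=al$ for some $l$, and
$$
\pi(i)=w(i)+bl\quad(0\leq i<l),\qquad\pi(i)=i+bl\quad(l\leq i<m),
$$
where $w$ is a permutation of $\{0,\ldots,l-1\}$ such that
$w(i)\geq i-1$ for all $i$.

We claim that \emph{if $p$ is as in Lemma \ref{lem:flo} and all slopes
equal $b/a$, then $\pi$ becomes standard after a translation of the
indices and finitely many moves.}

Indeed, the cardinality of $p^{-1}(z)$ is invariant under $z\mapsto z+1$
and $z\mapsto z+b/a$, and hence under $z\mapsto z+1/a$. Translating the
indices and adding a constant to $p$, we may assume that
$p(-1)<p(0)=0$. Then $l:=m/a$ is an integer, and the preimage of
$[h/a,(h+1)/a)$ is $J_h:=\{hl,\ldots,hl+l-1\}$. Thus,
$$
\pi(hl+i)=(h+b)l+w_h(i)\qquad(0\leq i<l),
$$
for permutations $w_h$ of $J_0$, indexed by $h\in\bZ/a\bZ$.

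A descent $s$ of $w_h$ yields a descent of $\pi$ in $J_{h+b}$. The
corresponding move multiplies $w_h$ by $s$ on the left, and $w_{h+b}$ by
$s$ on the right. So we may make $w_b,w_{2b},\ldots,w_{(a-1)b}$ trivial,
in this order. After that, any descent $s$ of $w:=w_0$ can be carried
around $\bZ/a\bZ$ by $a$ moves. This replaces $w$ with $sws$, and leaves
the other $w_h$ trivial.

Suppose that $w(i)<i-1$ for some $i$. Take the largest such $i$, and put
$j:=w(i)$. As $w(i')\geq i>j+1$ for all $i'>i$, we have $w^{-1}(j+1)<i$.
So $s=(j,j+1)$ is a descent of $w$. Passing to $sws$ increases $w(i)$ by
one, and does not change $w(i')$ for $i'>i$. This process terminates,
which proves the claim.

We may now combine the four steps. Argue by decreasing induction on $m$
and, for monomial matrices of a given period, by induction on the
length. Non-monomial matrices are handled by Step 1. For a monomial one,
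follow the moves of Steps 3 and 4, and note that translating the indices
changes neither the length nor the mass. If some move lowers the length,
apply Lemma \ref{lem:mov}(ii) at the first such move. If none does, then
by Lemma \ref{lem:mov}(i), the mass is either zero or that of a standard
matrix.

Thus, \emph{every $I(\Gamma)$ is a finite linear combination of the
$I(\pi,d)$ with $\pi$ standard}. The coefficients are values at $q$ of
polynomials in $\cP$, and the whole expression depends only on $\Gamma$
and $(a,b)$.

\medskip

\noindent
\emph{Step 5.}
It remains to treat the case where $\pi$ is standard. Here we pass to
the Euclidean transform, much as in \cite[\S1.4]{Ob26}. Note that $d$ is
invariant under $w$ and has period $l$. We extend $w$ to an $l$-periodic
permutation of $\bZ$.

Let $(L,yL)$ have position $(\pi,d)$. Then $yL_{hl}=L_{(h+b)l}$ and
$xL_{hl}=L_{(h+a)l}$ for all $h$. Hence $\varpi L_0=L_l$ and
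$\theta L_0=L_0$. So there is a unique $\varpi$-chain $\Lambda$ of
period $l$ such that $\Lambda_i=L_i$ for $0\leq i\leq l$. Moreover,
$yL_i=L_{i+bl}$ whenever $i\in J_h$ and $a\nmid h$. Since
$L_{i+abl}=x^bL_i$, it follows that
\begin{equation}\label{eqn:rec}
L_{i+hbl}=y^h\theta^{-1}\Lambda_i\qquad(0\leq i\leq l,\ 1\leq h\leq a).
\end{equation}
In particular, between $L_{bl}$ and $L_{(b+1)l}$, the chains $L$ and
$yL$ induce the flags $y\theta^{-1}\Lambda_i$ and $y\Lambda_i$. So
$(\Lambda,\theta\Lambda)$ has position $(w,d)$. Conversely, given such a
chain $\Lambda$, the formula (\ref{eqn:rec}) defines an $x$-chain $L$
with $(L,yL)$ in position $(\pi,d)$. These two constructions are
mutually inverse and $Z$-equivariant.

As $w(i)\geq i-1$, the cycles of $w$ are intervals $\{e,\ldots,f\}$,
with $w(i)=i-1$ for $e<i\leq f$ and $w(e)=f$. Put
$\varepsilon_i:=0$ if $i$ is the smallest element of its cycle, and
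$\varepsilon_i:=1$ otherwise. Let $\Lambda$ be a $\varpi$-chain with
graded dimensions $d$. Then $(\Lambda,\theta\Lambda)$ has position
$(w,d)$ if and only if
$$
\Lambda_i+\theta\Lambda_i=\Lambda_{i-\varepsilon_i}\qquad(i\in\bZ).
$$
Indeed, necessity follows from (\ref{eqn:apa}). Conversely, if these
equalities hold, then the unit $\theta$ preserves $\Lambda_e$ and
$\Lambda_{f+1}$, and maps $\Lambda_i/\Lambda_{i+1}$ onto
$\Lambda_{i-1}/\Lambda_i$ for $e<i\leq f$. As $d$ is constant on the
cycle, this determines the columns $e+1,\ldots,f$ of the position, and
then column $e$.

Since $\theta=c(1+\omega)$, the above equalities may be rewritten as
\begin{equation}\label{eqn:kry}
\Lambda_i+\omega\Lambda_i=\Lambda_{i-\varepsilon_i}\qquad(i\in\bZ).
\end{equation}
So $I_{x,y}(\pi,d)$ is the mass of the set of $\varpi$-chains with
graded dimensions $d$ that satisfy (\ref{eqn:kry}).

If $D=1$, then the $\Lambda_i$ are $O$-modules. So (\ref{eqn:kry}) holds
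for all chains if $w$ is trivial, and for none otherwise. The mass is
then a Gaussian multinomial coefficient or zero; both lie in $\cP$.

If $D>1$, then (\ref{eqn:kry}) is a condition on the position $\Gamma'$
of $(\Lambda,\omega\Lambda)$, and it implies (\ref{eqn:hes}). In view of
(\ref{eqn:ind}) for the frame $(\varpi,\omega)$, we obtain
$$
I_{x,y}(\pi,d)=\sum_{\Gamma'}I_{\varpi,\omega}(\Gamma'),
$$
where the sum is over a finite set that depends only on $(w,d)$, $n$ and
the type. Proposition \ref{prop:pos} now follows by induction on the
length of the type.

\begin{remarks}
(i) Proposition \ref{prop:pos} also applies to the chains all of whose
terms are $A$-modules, as this is a condition on the position of
$(L,yL)$ which implies (\ref{eqn:hes}). So the chain counts of
\cite{Ob26} are polynomials in $q-1$ with non-negative coefficients as
well.

\medskip

\noindent
(ii) It would not suffice to consider complete chains. These only give
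the product of $\vert E_A(n)\vert$ with the number of complete flags in
$L/xL$, and $\cP$ is not stable under division by that number. For
example, with $Y:=X-1$, we have $(X+1)(Y^2-Y+2)=Y^3+Y^2+4$.

\medskip

\noindent
(iii) The shift cannot be removed from Proposition \ref{prop:pos}, in
view of the refined counts with negative coefficients found in
\cite{Ob26}. Thus, a proof of Conjecture~P would have to use the
summation over all Jordan types.
\end{remarks}

\end{document}
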